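\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\sets}{\mathcal{S}}

\begin{document}

\title{Approximating Minimum-Cost Connected $T$-Joins:\\ A Short Analysis via Cut Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cheriyan, Friggstad, and Gao that the best-of-many Christofides algorithm finds a connected $T$-join of cost at most $\frac{13}{8}$ times the optimal value of an LP relaxation. Earlier analyses, including the simpler and sharper one of Seb\H{o}, build a fractional join for each spanning tree by repairing narrow cuts with correction vectors. We dispense with this construction. Instead, we take an arbitrary optimal packing of odd cuts for each tree and average the packings. The theorem then follows from two counting inequalities and $(1-2p)^2\ge0$.

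One further inequality recovers Seb\H{o}'s guarantee of $\frac85$. An instance on six nodes shows that this is the exact worst-case ratio between the algorithm's cost and the LP value.
\end{abstract}

\section{Introduction}

The minimum-cost connected $T$-join problem contains both the Traveling Salesman Problem (TSP) and the $s,t$~path TSP.

The input is a connected undirected graph $G=(V,E)$, edge costs $c\ge0$, and a set $T\subseteq V$ of even size. A multiset $F$ of edges is a \emph{$T$-join} if its odd-degree nodes are exactly those of $T$, and a \emph{connected $T$-join} if, in addition, $(V,F)$ is connected. We seek a cheapest connected $T$-join. Taking $T=\emptyset$ gives the TSP, and taking $T=\{s,t\}$ gives the $s,t$~path TSP.

Christofides' algorithm \cite{christofides} takes a minimum spanning tree and corrects its degree parities with a cheapest join. Its approximation guarantee is $\frac32$ for the TSP and, as Hoogeveen \cite{hoogeveen} showed, $\frac53$ for the $s,t$~path TSP. An, Kleinberg, and Shmoys \cite{AKS} obtained $\frac{1+\sqrt5}{2}$ for the latter problem by trying every tree in a convex decomposition of an LP optimum; this is the \emph{best-of-many Christofides} algorithm. Cheriyan, Friggstad, and Gao \cite{CFG} proved a guarantee of $\frac{13}{8}$ for this algorithm when $|T|\ge4$. Seb\H{o} \cite{sebo} simplified the analysis and improved the guarantee to $\frac85$. Streamlined versions of his proof were given by Gao \cite{gao} and Vygen \cite{vygen} for paths, and by Traub \cite[Section~4]{traub} for general $T$. Traub also reached $\frac{11}{7}$ by adding a second algorithm.

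In Section~\ref{sec:main} we give a simpler proof of the main theorem of \cite{CFG}, for the same algorithm and the same LP. In Section~\ref{sec:improve} we extend the proof to $\frac85$ and present a tight example.

\subsection{New Contributions to the Analysis}

All of the above analyses of the best-of-many algorithm bound the cost of parity correction by constructing a fractional join. They start from a weighted sum of the LP optimum $x^*$ and the tree (or parts of it). This vector may fall short on the \emph{narrow} cuts, those of small $x^*$-value, so each such cut receives a correction vector, scaled by the positive part of its deficit. Feasibility is then checked by cases, and the weights are tuned against the cost of the repairs. Cheriyan et al.\ obtain the correction vectors through uncrossing, partition inequalities, and a flow network. Seb\H{o} reads them off the trees, and Gao uses a cheapest edge of each cut, but both keep the rest of the construction.

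We work on the dual side, where there is nothing to construct. The cost of parity correction \emph{equals} the value of a packing of cuts. Averaging these packings assigns a weight $u_S$ and a probability $p_S$ to every cut $\delta(S)$. If $L$ is the LP value and $\mu$ is the expected cost of parity correction, we find that
\[
\sum_S u_S\le L,\qquad \sum_S p_Su_S=\mu,\qquad \sum_S p_S^2u_S\le L-\mu,
\]
and $\mu\le\frac58L$ follows at once. There are no narrow cuts, no correction vectors, no feasibility check, and no parameters to tune.

The elementary facts that enter the proof are known. Lemma~\ref{lem:tree} combines two observations of Seb\H{o} \cite{sebo}. Inequality~\eqref{eq:cut} comes from An et al.\ \cite{AKS}, and the way we use it is a dual form of Wolsey's argument \cite{wolsey}. The closest earlier calculation is Vygen's derivation of $\frac85$ in \cite[Section~2.2]{vygen}, which bounds the cost of the correction vectors using essentially the same quadratic inequality as ours. Our contribution is to replace the construction by the averaged packing and the three relations above.

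\section{Preliminaries}

For a multiset $F$ of edges, $c(F)$ is its cost, counted with multiplicity, and $\odd(F)$ is its set of odd-degree nodes. The incidence vector of an edge set $F$ is $\chi(F)$. For $S\subseteq V$, we write $\delta(S)$ for the set of edges with exactly one end in $S$, and $\delta_F(S)$ for those in $F$. Given $D\subseteq V$, we call $S$ \emph{$D$-odd} or \emph{$D$-even} according to the parity of $|S\cap D|$. Adding up the degrees of the nodes of $S$ gives
\begin{equation}\label{eq:parity}
|\delta_F(S)|\equiv|S\cap\odd(F)| \pmod 2 .
\end{equation}

Fix a node $r$. We represent each cut by its side that avoids $r$; thus, sums over $S$ range over the family $\sets$ of nonempty subsets of $V\setminus\{r\}$. The next term is adapted from Seb\H{o} and van Zuylen \cite{SvZ}.

\begin{definition}
A set $S\in\sets$ is \emph{lonely} for a spanning tree $J$ if $S$ is $T$-odd and $\delta_J(S)$ consists of a single edge. We denote this edge by $e_S$.
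\end{definition}

\begin{lemma}[Seb\H{o} \cite{sebo}]\label{lem:tree}
Let $J$ be a spanning tree, let $D=T\mathbin{\triangle}\odd(J)$, and let $M$ be a cheapest $D$-join of $G$. Then
\begin{itemize}
\item[(i)] every lonely set is $D$-even;
\item[(ii)] $c(M)+\sum_{S\text{ lonely}}c(e_S)\le c(J)$.
\end{itemize}
\end{lemma}

\begin{proof}
A lonely set is $T$-odd, and by \eqref{eq:parity} it is $\odd(J)$-odd. This gives~(i).

For~(ii), pair up the nodes of $D$ and take the symmetric difference of the tree paths joining the pairs. This is a $D$-join $M'\subseteq J$. If $S$ is lonely, then $|\delta_{M'}(S)|$ is even by (i) and \eqref{eq:parity}, so $e_S\notin M'$. Distinct lonely sets have distinct edges $e_S$, because $S$ is the component of $J-e_S$ that avoids $r$. Hence $c(M')+\sum_{S\text{ lonely}}c(e_S)\le c(J)$, and $c(M)\le c(M')$.
\end{proof}

\subsection{An LP Relaxation}

The linear program of \cite{CFG} is the following.
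\[
\begin{array}{rrcll}
\textbf{(L.P.1)}\quad\text{minimize:} & \sum_{e\in E}c_ex_e\\[2pt]
\text{subject to:} & x(E(S)) &\le& |S|-1 & \forall\, S\subsetneq V,\ |S|\ge2\\
& x(E) &=& |V|-1\\
& x(\delta(S)) &\ge& 2 & \forall\, \emptyset\subsetneq S\subsetneq V,\ |S\cap T|\text{ even}\\
& x &\ge& 0
\end{array}
\]
Here $E(S)$ is the set of edges with both ends in $S$. Without the constraints on $T$-even cuts, this system describes the spanning tree polytope \cite{schrijver}.

As in \cite{CFG}, we assume that $T\ne\emptyset$ and that $G$ has been replaced by its metric completion. These assumptions serve only to make (L.P.1) a relaxation, by the following shortcutting argument from \cite{CFG}. Take an optimal connected $T$-join $F$ with the fewest edges, and suppose that it has a cycle, possibly of length two. Since $F$ is connected and $T\neq\emptyset$, some edge $uv$ of $F$ outside the cycle has an end $v$ on the cycle. Replace $uv$ and a cycle edge $vw$ by $uw$ (by nothing, if $u=w$). This preserves parities and connectivity, does not raise the cost, and uses fewer edges, a contradiction. So $F$ is a spanning tree, and $\chi(F)$ is feasible by \eqref{eq:parity}.

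Like the earlier analyses, ours relies on the Edmonds--Johnson description of the join polyhedron. We state it in its LP-dual form; see also \cite[Chapter~29]{schrijver}.

\begin{theorem}[Edmonds and Johnson \cite{EJ}]\label{thm:EJ}
Let $D\subseteq V$ have even size, and let $M$ be a cheapest $D$-join. There are numbers $y_S\ge0$, $S\in\sets$, with $y_S=0$ for every $D$-even set $S$, such that
\[
\sum_S y_S=c(M)\qquad\text{and}\qquad \sum_{S:\,e\in\delta(S)}y_S\le c_e\quad\text{for all } e\in E .
\]
\end{theorem}

We call such a vector $y$ an \emph{optimal packing} for $D$.

\section{A $\frac{13}{8}$-Approximation Algorithm}\label{sec:main}

This section proves the main theorem.

\begin{theorem}[Cheriyan, Friggstad, and Gao \cite{CFG}]\label{thm:main}
Let $L$ be the optimal value of (L.P.1). The algorithm of Section~\ref{sec:alg} returns a connected $T$-join of cost at most $\frac{13}{8}L$.
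\end{theorem}

\subsection{The Algorithm}\label{sec:alg}

Compute an optimal solution $x^*$ of (L.P.1), and write it in any way as a convex combination $\sum_i\lambda_i\chi(J_i)$ of polynomially many spanning trees. For each $i$, compute a cheapest $D_i$-join $M_i$, where $D_i=T\mathbin{\triangle}\odd(J_i)$. The multiset union of $J_i$ and $M_i$ is a connected $T$-join; return the cheapest such union. All steps take polynomial time by standard methods \cite{schrijver}, with the $T$-even cut constraints separated as in \cite{BC}.

For the analysis, fix an optimal packing $y^i$ for each $D_i$, and let $(J,M,y)$ equal $(J_i,M_i,y^i)$ with probability $\lambda_i$. Put $\mu=\Ex[c(M)]$. Since $\Ex[c(J)]=L$, the output costs at most $L+\mu$. It remains to show that $\mu\le\frac58L$.

\subsection{Averaging the Packings}

For each $S\in\sets$, define
\[
p_S=\Prob[S\text{ is not lonely for }J],\qquad
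u_S=\Ex[\,y_S\mid S\text{ is not lonely for }J\,],
\]
with $u_S=0$ if $p_S=0$. By Lemma~\ref{lem:tree}(i), $y_S=0$ whenever $S$ is lonely. Therefore
\begin{equation}\label{eq:first}
\Ex[y_S]=p_Su_S,\qquad\text{and so}\qquad \sum_S p_Su_S=\mu .
\end{equation}

\begin{lemma}\label{lem:zeroth}
$\sum_S u_S\le L$.
\end{lemma}

\begin{proof}
For $e\in\delta(S)$ we always have $y_S\le c_e$, hence $u_S\le c_e$. So Lemma~\ref{lem:tree}(ii) gives
\[
c(M)+\sum_{S\text{ lonely}}u_S\le c(J).
\]
Taking expectations, we get $\sum_Sp_Su_S+\sum_S(1-p_S)u_S\le L$.
\end{proof}

\begin{lemma}\label{lem:second}
$\sum_S p_S^2u_S\le L-\mu$.
\end{lemma}

\begin{proof}
Every $S\in\sets$ satisfies
\begin{equation}\label{eq:cut}
x^*(\delta(S))\ge1+p_S .
\end{equation}
For $T$-even $S$, this is a constraint of (L.P.1). For $T$-odd $S$, the left side is the expectation of $|\delta_J(S)|$, which is $1$ when $S$ is lonely and at least $2$ otherwise. Since $y$ is a packing,
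\[
L=\sum_e c_ex^*_e\ \ge\ \sum_S x^*(\delta(S))\,y_S\ \ge\ \sum_S(1+p_S)\,y_S .
\]
By \eqref{eq:first}, the last sum has expectation $\mu+\sum_Sp_S^2u_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:first} and the two lemmas,
\[
0\ \le\ \sum_S(1-2p_S)^2u_S\ \le\ L-4\mu+4(L-\mu)\ =\ 5L-8\mu . \qedhere
\]
\end{proof}

\section{An Improved Approximation Guarantee}\label{sec:improve}

The proof of Theorem~\ref{thm:main} is complete; here we record what else the method gives. Applying the Cauchy--Schwarz inequality in the last step yields $\mu^2\le L(L-\mu)$, that is, $L+\mu\le\frac{1+\sqrt5}{2}L$. This is the guarantee of An et al., now for general $T$. To reach Seb\H{o}'s guarantee, we also compare each packing with its own tree.

\begin{theorem}[Seb\H{o} \cite{sebo}]\label{thm:85}
The algorithm of Section~\ref{sec:alg} returns a connected $T$-join of cost at most $\frac85L$.
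\end{theorem}

\begin{proof}
A $T$-odd set $S$ with $y_S>0$ is not lonely, so it has $|\delta_J(S)|\ge2$. Hence
\[
c(J)\ \ge\ \sum_S|\delta_J(S)|\,y_S\ \ge\ 2c(M)-\sum_{S\ T\text{-even}}y_S .
\]
A $T$-even set has $p_S=1$. Taking expectations and reusing the proof of Theorem~\ref{thm:main}, we get
\[
2\mu-L\ \le\ \sum_{S\ T\text{-even}}u_S\ \le\ \sum_S(1-2p_S)^2u_S\ \le\ 5L-8\mu .
\]
Thus $\mu\le\frac35L$.
\end{proof}

\subsection{Tight Example for $|T|=4$}

Let $V=A\cup B$, where $A=\{a,v_2,v_4\}$ and $B=\{b,v_1,v_3\}$, and let $T=\{v_1,v_2,v_3,v_4\}$. The nine edges between $A$ and $B$ cost $1$, and the edges inside $A$ or $B$ cost $2$. These costs are metric. Let $x^*$ be the average of the incidence vectors of the trees
\[
J_1=\{ab,\,av_1,\,av_3,\,v_1v_2,\,v_3v_4\},\qquad
J_2=\{ab,\,bv_2,\,bv_4,\,v_2v_3,\,v_4v_1\}.
\]
Then $x^*$ is $1$ on $ab$ and $\frac12$ on the other eight edges of cost $1$. The cuts $\delta(\{a\})$ and $\delta(\{b\})$ have $x^*$-value $2$. Every other $T$-even cut has at least two nodes on each side, and so contains at least four edges of cost $1$. Thus $x^*$ is feasible for (L.P.1). It is optimal, with $L=5$, because every feasible $x$ has $x(E)=5$.

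We have $D_1=B\cup\{a\}$. A $D_1$-join has an edge at each of the three nodes of $B$, and every edge costs at least its number of ends in $B$. So $c(M_1)\ge3$. Likewise, $D_2=A\cup\{b\}$ and $c(M_2)\ge3$. With this choice of $x^*$ and its decomposition, the output costs $8=\frac85L$.

\section{Conclusions}

We proved the $\frac{13}{8}$ guarantee of \cite{CFG} by averaging optimal cut packings, and one more inequality gave the $\frac85$ guarantee of \cite{sebo}. The example shows that no better bound relative to (L.P.1) holds for the algorithm as stated, with an arbitrary decomposition and no final shortcutting. It does not settle the ratio of the algorithm relative to an optimal connected $T$-join, the case $|T|=2$, or the integrality ratio of (L.P.1).

\end{document}
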